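\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\oC}{\overline{C}}
\newcommand{\Law}{\operatorname{Law}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rk}{Remark}
\newtheorem{Ex}{Example}

\allowdisplaybreaks

\title{Optimal constants in the martingale Wasserstein inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The martingale Wasserstein inequality of Jourdain and Margheriti bounds the least cost of a martingale coupling for $|x-y|^\rho$ by a constant times $\W_\rho\,\sigma_\rho^{\rho-1}$, where $\sigma_\rho$ is the centred moment of the second marginal. We compute the optimal constant in all the Euclidean cases where it was unknown. On the line and for $1<\rho<2$, it equals $1+\sup_{x>0}(x+x^\rho)/(1+x)^\rho$. In dimension $d\ge2$ and for $\rho\ge2$, it equals $\rho\sup_{s\ge0}(1+s)^\rho/(s^\rho+\rho s+\rho-1)$, which exceeds the one-dimensional constant as soon as $\rho>2$. For an arbitrary norm, we express the optimal constant of the maximal inequality of Jourdain and Shao exactly in terms of martingale cotype. Finally, for $d\ge2$ and $1<\rho<2$, where the inequality fails, we give a substitute with optimal exponent and optimal constant.
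\end{abstract}

\section{Introduction}

Let $\R^d$ be endowed with a norm $|\cdot|$. For $q\in[1,+\infty]$, we write $\mathcal P_q(\R^d)$ for the set of probability measures with a finite moment of order $q$ (with bounded support if $q=+\infty$), and $\|X\|_q$ for the $L^q$-norm of $|X|$. The Wasserstein distance of index $q$ and the centred moment of order $p\in(0,+\infty]$ are
\[
\W_q(\mu,\nu)=\inf_{X\sim\mu,\ Y\sim\nu}\|X-Y\|_q,\qquad \sigma_p(\nu)=\inf_{c\in\R^d}\|Y-c\|_p\quad\text{where }Y\sim\nu.
\]
Let $\Pi^{\mathrm M}(\mu,\nu)$ be the set of laws of couples $(X,Y)$ such that $X\sim\mu$, $Y\sim\nu$ and $\E[Y|X]=X$. By Strassen's theorem \cite{St}, this set is nonempty exactly when $\mu$ is smaller than $\nu$ in the convex order, which we write $\mu\le_{cx}\nu$. In that case we set, for $\rho\ge1$,
\[
\M_\rho^\rho(\mu,\nu)=\inf_{M\in\Pi^{\mathrm M}(\mu,\nu)}\int|x-y|^\rho\,M(dx,dy),\qquad
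\oM_\rho^\rho(\mu,\nu)=\sup_{M\in\Pi^{\mathrm M}(\mu,\nu)}\int|x-y|^\rho\,M(dx,dy).
\]
The martingale Wasserstein inequality reads
\begin{equation}\label{MWI}
\forall\mu,\nu\in\mathcal P_\rho(\R^d)\text{ such that }\mu\le_{cx}\nu,\qquad \M_\rho^\rho(\mu,\nu)\le C\,\W_\rho(\mu,\nu)\,\sigma_\rho^{\rho-1}(\nu).
\end{equation}
We denote by $C_{\rho,d}\in(0,+\infty]$ the least admissible $C$, and we put $C_\rho=C_{\rho,1}$. The least constant in the maximal inequality, where $\oM_\rho$ replaces $\M_\rho$, is denoted by $\oC_{\rho,d}$. These inequalities are quantitative counterparts of the stability of martingale optimal transport with respect to the marginals. Stability holds on the line \cite{BaPa,Wi} and fails in higher dimension \cite{BJ}, where it can be recovered under nondegeneracy assumptions \cite{MW}.

Jourdain and Margheriti proved in \cite{JM20} that $C_1=2$, and in \cite{JM22} that $C_\rho$ is finite for every $\rho$. They found $C_\rho=2^{\rho-1}$ for $\rho\ge2$. For $1<\rho<2$, they obtained the bounds
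\begin{equation}\label{oldbounds}
2^{\rho-1}G_\rho\le C_\rho\le K_\rho\le(2^{\rho-1}+2)\wedge 2G_\rho,\qquad\text{where}\quad G_\rho=\sup_{x>0}\frac{x+x^\rho}{(1+x)^\rho}
\end{equation}
and $K_\rho$ is the value of an auxiliary minimisation problem. For $d\ge2$, Br\"uckerhoff and Juillet \cite{BJ} showed that $C_{1,d}=+\infty$, and this was extended to $\rho<(1+\sqrt5)/2$ in \cite{JM22}. Jourdain and Shao \cite{JS} then settled the question of finiteness: $\oC_{\rho,d}$ for $d\ge1$, and $C_{\rho,d}$ for $d\ge2$, are finite if and only if $\rho\ge2$. For the Euclidean norm, both constants equal $2$ when $\rho=2$. To our knowledge, their values were unknown for every $\rho>2$, the best lower bound being $2^{\rho-1}$.

In this paper we determine all the remaining Euclidean constants. For $\rho\ge2$, let
\begin{equation}\label{defkappa}
\kappa_\rho=\sup_{s\ge0}\frac{(1+s)^\rho}{s^\rho+\rho s+\rho-1}.
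\end{equation}
The complete list is as follows, the boxed values being new.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|ccc}
 &\rho=1&1<\rho<2&\rho\ge2\\\hline
C_{\rho,1}&2&\boxed{1+G_\rho}&2^{\rho-1}\\
C_{\rho,d},\ d\ge2&+\infty&+\infty&\boxed{\rho\kappa_\rho}\\
\oC_{\rho,d},\ d\ge1&+\infty&+\infty&\boxed{\rho\kappa_\rho}
\end{array}
\end{equation}
Neither bound in \eqref{oldbounds} is attained. For instance $C_{3/2}\simeq2.143$, whereas the two ends of \eqref{oldbounds} are $1.616$ and $2.286$. Moreover $C_\rho\to3$ as $\rho\to1+$, although $C_1=2$. For $\rho>2$, the constant jumps between $d=1$ and $d=2$ and then stays the same: for example $C_{4,1}=8$ and $C_{4,d}=12$ for all $d\ge2$. The upper bound $\rho\kappa_\rho$ is implicit in \cite{JS}, see Remark \ref{rkkappa}, so that our contribution to the last two lines of \eqref{table} is the matching lower bound.

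That lower bound comes from an identity which holds for every norm. For $\rho>1$,
\begin{equation}\label{introcotype}
\oC_{\rho,d}=\rho\Lambda_\rho(\R^d),
\end{equation}
where $\Lambda_\rho$ is the $\rho$-th power of the martingale cotype $\rho$ constant of Pisier \cite{Pi}. For $d\ge2$, we also show that $C_{\rho,d}\ge\rho\Lambda_\rho(H)$ for each hyperplane $H$. This identifies $C_{\rho,d}$ for the $L^m$-norms with $2\le m\le\rho$. For the other norms it gives $C_{\rho,d}$ up to a factor $3^\rho$, and we leave the exact value open. When $1<\rho<2$ and the norm is Euclidean, the correct replacement for \eqref{MWI} in dimension $d\ge2$ turns out to be
\[
\M_\rho^2(\mu,\nu)\le\frac{2}{\rho-1}\,\W_\rho(\mu,\nu)\,\sigma_\rho(\nu).
\]

Our arguments also apply to the two-parameter family of inequalities introduced in \cite{JS}. Given $\rho>1$ and $q\in[1,+\infty]$, we use throughout the notation
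\[
r=\rho-1,\qquad \frac1q+\frac1{q'}=1,\qquad p=rq'.
\]
Note that $p\vee q\ge\rho$. We let $C_{(\rho,q),d}$ be the least $C$ such that
\begin{equation}\label{MWIq}
\M_\rho^\rho(\mu,\nu)\le C\,\W_q(\mu,\nu)\,\sigma_p^{r}(\nu)
\end{equation}
whenever $\mu\le_{cx}\nu$ in $\mathcal P_{p\vee q}(\R^d)$, and we define $\oC_{(\rho,q),d}$ in the same way with $\oM_\rho$. The choice $q=\rho$ gives back \eqref{MWI}. For $1<\rho<2$, the finiteness of $C_{(\rho,q),1}$ was proved in \cite{JS} under the restriction $q\le1/(2-\rho)$, which we remove. All the above quantities make sense for two finite measures with the same mass. Both sides of \eqref{MWIq} are then homogeneous of degree one in the mass, so we will not normalise our examples.

Section \ref{sec1d} treats the real line, where the problem reduces to measures with two atoms. Section \ref{secmulti} deals with higher dimension: we prove \eqref{introcotype} in Subsection \ref{secmax}, pass to the minimal cost in Subsection \ref{secmin}, evaluate the constants in Subsection \ref{seceucl} and study $\rho<2$ in Subsection \ref{secsmall}. The proofs of the technical lemmas are gathered in Section \ref{seclemmas}.

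\section{The optimal constant in dimension one}\label{sec1d}

We use the martingale couplings $M^Q$ of \cite{JM20}, as does \cite{JM22}. The new point is to view $M^Q$ as a mixture of couplings between measures with two atoms, and to postpone every estimate until these have been computed exactly. We first describe the construction in this form.

Let $\mu,\nu\in\mathcal P_1(\R)$ be distinct and such that $\mu\le_{cx}\nu$, and let $D=F_\mu^{-1}-F_\nu^{-1}$ be the difference of their quantile functions. Recall that $\W_q(\mu,\nu)=\|D\|_{L^q(0,1)}$. Let $\mathcal Q$ be the set of finite measures $Q(du,dv)$ on $(0,1)^2$ which have marginals $D^+(u)\,du$ and $D^-(v)\,dv$ and are concentrated on $\{u<v\}$. The convex order means that $\int_0^uD^+\ge\int_0^uD^-$ for all $u$, with equality for $u=1$. Hence the comonotone coupling of the two marginals is concentrated on $\{u\le v\}$. Since these marginals are mutually singular, it belongs to $\mathcal Q$, which is therefore nonempty.

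Fix $Q\in\mathcal Q$. For $Q$-almost every $(u,v)$ we have
\[
y:=F_\nu^{-1}(u)<x:=F_\mu^{-1}(u)\le x':=F_\mu^{-1}(v)<y':=F_\nu^{-1}(v).
\]
We put $a=x-y=D(u)$, $b=y'-x'=-D(v)$, $\ell=y'-y\ge a+b$, and
\begin{equation}\label{block}
\mu_{uv}=\frac{\delta_x}a+\frac{\delta_{x'}}b,\qquad\nu_{uv}=\frac{\delta_y}a+\frac{\delta_{y'}}b,\qquad
M_{uv}(dz,dw)=\mu_{uv}(dz)\left(\frac{y'-z}\ell\,\delta_y+\frac{z-y}\ell\,\delta_{y'}\right)(dw).
\end{equation}
The measures $\mu_{uv}$ and $\nu_{uv}$ have the same mass and the same first moment. A measure on $\{y,y'\}$ is determined by these two numbers, so $M_{uv}$ is a martingale coupling between $\mu_{uv}$ and $\nu_{uv}$, and it is the only one. For every measurable $f:(0,1)\to\R_+$, the marginal conditions on $Q$ give
\begin{equation}\label{mixture}
\int\left(\frac{f(u)}a+\frac{f(v)}b\right)Q(du,dv)=\int_{\{D\neq0\}}f(u)\,du.
\end{equation}
It follows that
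\[
M^Q=\int M_{uv}\,Q(du,dv)+\int_{\{D=0\}}\delta_{(F_\mu^{-1}(u),F_\nu^{-1}(u))}\,du
\]
belongs to $\Pi^{\mathrm M}(\mu,\nu)$.

To state the result, we define for $\alpha\in[0,1]$
\[
g(\alpha)=(1-\alpha)\big(\alpha^r+(1-\alpha)^r\big).
\]
The substitution $\alpha=1/(1+x)$ shows that $\max g=G_\rho$. For $t\in(0,1]$ and $q>1$, we set
\[
\Phi(t)=\frac{(1+t^{q-1})^{1/q}}{\Theta(t)^{1/q'}},\qquad\text{where}\quad
\Theta(t)=\begin{cases}(1+t^{1/(p-1)})^{p-1}&\text{if }p>1,\\1&\text{if }p\le1,\end{cases}
\]
the numerator being $1$ when $q=+\infty$. For $q=1$, we set $\Phi\equiv2^{1-r}$. Finally,
\begin{equation}\label{defGamma}
\Gamma_{\rho,q}=\sup\left\{\frac{g(\alpha)+g(\beta)}{\Phi(\beta/\alpha)}\ \middle|\ 0<\beta\le\alpha,\ \alpha+\beta\le1\right\}.
\end{equation}

\begin{prop}\label{prop1d}
Let $\rho>1$ and $q\in[1,+\infty]$.
\begin{enumerate}[(i)]
\item For all distinct $\mu\le_{cx}\nu$ in $\mathcal P_{p\vee q}(\R)$ and all $Q\in\mathcal Q$,
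\[
\int|z-w|^\rho\,M^Q(dz,dw)\le\Gamma_{\rho,q}\,\W_q(\mu,\nu)\,\sigma_p^r(\nu).
\]
Moreover, $C_{(\rho,q),1}=\Gamma_{\rho,q}$.
\item If $1<\rho<2$ and $1<q\le\rho$, then $\Gamma_{\rho,q}=1+G_\rho$. In particular,
\[
C_\rho=1+\sup_{x>0}\frac{x+x^\rho}{(1+x)^\rho}.
\]
\item If $1<\rho<2$, then $\Gamma_{\rho,1}=2^{\rho-1}G_\rho$, $\Gamma_{\rho,\infty}=2G_\rho$, and $1+G_\rho<\Gamma_{\rho,q}\le2G_\rho$ for all $q>\rho$.
\item If $\rho\ge2$, then $\Gamma_{\rho,q}=2^{\rho-1}$.
\end{enumerate}
\end{prop}

\begin{rk}
Let $1<\rho<2$.
\begin{enumerate}[(i)]
\item We have $g(\alpha)=1+\alpha^r+O(\alpha)$ as $\alpha\to0$, and $g\le1$ on $[1/2,1]$. Hence $G_\rho>1$, and $G_\rho=g(\alpha_*)$ for some $\alpha_*\in(0,1/2)$. Since $g\le2$ and $g(\alpha)\to2(1-\alpha)$ as $\rho\to1+$ for each $\alpha\in(0,1)$, we get $\lim_{\rho\to1+}C_\rho=3$.
\item The constant $C_\rho$ is approached, as $\epsilon\to0$, by the very unbalanced measures
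\[
\mu=\epsilon\delta_{\alpha_*}+(1-\epsilon)\delta_{1-\epsilon\alpha_*/(1-\epsilon)},\qquad\nu=\epsilon\delta_0+(1-\epsilon)\delta_1.
\]
The lower bound in \eqref{oldbounds} comes from symmetric measures with two atoms. A side remark in the arXiv version of \cite{JM22}, according to which nonsymmetric ones do no better, must therefore be corrected.
\item The constant $K_\rho$ in \eqref{oldbounds} is the infimum of $2^r\gamma_1+2\gamma_2$ over the $\gamma_1,\gamma_2\ge0$ such that $g(\alpha)\le\gamma_1\alpha^r+\gamma_2$ on $(0,1]$. This constraint forces $\gamma_2\ge1$ and $\gamma_1+\gamma_2\ge G_\rho$. Thus $K_\rho\ge2+2^r(G_\rho-1)>C_\rho$.
\end{enumerate}
\end{rk}

The proof uses two lemmas, both proved in Section \ref{seclemmas}.

\begin{lemma}\label{lemblock}
With the notation \eqref{block} and $t=(a\wedge b)/(a\vee b)$,
\[
\int|z-w|^\rho\,M_{uv}(dz,dw)=\ell^r\big(g(a/\ell)+g(b/\ell)\big)\quad\text{and}\quad\W_q(\mu_{uv},\nu_{uv})\,\sigma_p^r(\nu_{uv})=\ell^r\,\Phi(t).
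\]
\end{lemma}

\begin{lemma}\label{lemkey}
Let $1<q\le\rho<2$, $0<\beta\le\alpha$ and $\alpha+\beta\le1$. Then $g(\beta)-1\le2\big(\Phi(\beta/\alpha)-1\big)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop1d}]
We begin with (i). Any couple $(\alpha,\beta)$ in \eqref{defGamma} is realised by the points $y=0$, $x=\alpha$, $x'=1-\beta$, $y'=1$. The corresponding measures \eqref{block} have a unique martingale coupling, so Lemma \ref{lemblock} gives $C_{(\rho,q),1}\ge\Gamma_{\rho,q}$.

Conversely, Lemma \ref{lemblock} shows that for $Q$-almost every $(u,v)$,
\begin{equation}\label{blockineq}
\int|z-w|^\rho\,M_{uv}(dz,dw)\le\Gamma_{\rho,q}\,\W_q(\mu_{uv},\nu_{uv})\,\sigma_p^r(\nu_{uv}).
\end{equation}
Let $1<q<+\infty$ and $c\in\R$. We integrate \eqref{blockineq} with respect to $Q$, and apply H\"older's inequality and then \eqref{mixture}:
\begin{align*}
\int|z-w|^\rho\,M^Q(dz,dw)&\le\Gamma_{\rho,q}\int\left(\frac{a^q}a+\frac{b^q}b\right)^{1/q}\left(\frac{|y-c|^p}a+\frac{|y'-c|^p}b\right)^{1/q'}Q(du,dv)\\
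&\le\Gamma_{\rho,q}\left(\int_0^1|D(u)|^q\,du\right)^{1/q}\left(\int_0^1|F_\nu^{-1}(u)-c|^p\,du\right)^{1/q'}.
\end{align*}
It remains to minimise over $c$. For $q=+\infty$, the same computation applies with the first factor replaced by $a\vee b$, which is at most $\W_\infty(\mu,\nu)$ for $Q$-almost every $(u,v)$. For $q=1$, we use $\sigma_\infty(\nu_{uv})\le\sigma_\infty(\nu)$, $\W_1(\mu_{uv},\nu_{uv})=2$ and $\int2\,dQ=\W_1(\mu,\nu)$. This proves (i).

For $1<q<+\infty$, put $k=(p-1)(q-1)=1+(r-1)q$. Then
\begin{equation}\label{Phik}
\Phi(t)^q=\frac{1+\tau}{(1+\tau^{1/k})^k}\quad\text{if }k>0,\qquad\Phi(t)^q=1+\tau\quad\text{if }k\le0,\qquad\text{where }\tau=t^{q-1}.
\end{equation}

Suppose that $1<\rho<2$ and $q>1$. If $q<+\infty$, then $k<1$, so that \eqref{Phik} yields $1\le\Phi(t)\le1+t^{q-1}$. If $q=+\infty$, then $\Phi\equiv1$. In both cases $\Gamma_{\rho,q}\le2G_\rho$. Taking $\alpha=\alpha_*$ and letting $\beta\to0$, we get $\Gamma_{\rho,q}\ge1+G_\rho$. When $q\le\rho$, Lemma \ref{lemkey} and the inequalities $\Phi\ge1$ and $1+G_\rho\ge2$ give
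\[
g(\alpha)+g(\beta)\le G_\rho+1+2\big(\Phi(\beta/\alpha)-1\big)\le(1+G_\rho)\,\Phi(\beta/\alpha).
\]
This proves (ii). When $q>\rho$, we have $\Phi(\beta/\alpha_*)=1+o(\beta^r)$ as $\beta\to0$, while $g(\alpha_*)+g(\beta)=1+G_\rho+\beta^r+o(\beta^r)$. Hence $\Gamma_{\rho,q}>1+G_\rho$. For $q\in\{1,+\infty\}$ the function $\Phi$ is constant, and the supremum is attained at $\alpha=\beta=\alpha_*$. This proves (iii).

Suppose finally that $\rho\ge2$. Then $g\le1=g(0)$. Moreover $\Phi(t)\ge\Phi(1)=2^{1-r}$. This is immediate for $q\in\{1,+\infty\}$, and otherwise follows from \eqref{Phik} and the convexity of $s\mapsto s^k$, since $k\ge1$. Therefore $\Gamma_{\rho,q}\le2^r$, and letting $\alpha=\beta\to0$ gives equality.
\end{proof}

\section{The optimal constants in higher dimension}\label{secmulti}

We call a martingale $(Z_k)_{0\le k\le n}$ simple if it takes finitely many values. For $\rho>1$ and a nonzero subspace $E$ of $\R^d$, let $\Lambda_\rho(E)\in[1,+\infty]$ be the least $\Lambda$ such that
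\begin{equation}\label{defLambda}
\sum_{k=1}^n\E|Z_k-Z_{k-1}|^\rho\le\Lambda\,\E|Z_n|^\rho
\end{equation}
for all $n$ and all simple $E$-valued martingales with $Z_0=0$. This is the martingale cotype inequality of \cite{Pi}.

\subsection{The maximal inequality for an arbitrary norm}\label{secmax}

\begin{prop}\label{propmax}
Let $d\ge1$, $\rho>1$ and $q\in(1,+\infty]$. For every norm on $\R^d$,
\[
\oC_{(\rho,q),d}=\rho\Lambda_\rho(\R^d).
\]
For $q=1$, one still has $\oC_{(\rho,1),d}\le\rho\Lambda_\rho(\R^d)$.
\end{prop}

The upper bound rests on the renorming argument of Pisier \cite{Pi}. We need it without any loss in the constant, so we include its proof in Section \ref{seclemmas}.

\begin{lemma}\label{lemPisier}
Suppose that $\Lambda=\Lambda_\rho(\R^d)$ is finite. Then there is a norm $N$ on $\R^d$ such that $N^\rho\le\Lambda|\cdot|^\rho$ and, for every random vector $Y$ with $\|Y\|_\rho<+\infty$,
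\begin{equation}\label{renorm}
\E|Y-\E Y|^\rho\le\E[N(Y)^\rho]-N(\E Y)^\rho.
\end{equation}
\end{lemma}

For the lower bound, we superpose all the steps of a martingale into a single coupling. Its marginals differ only by $\delta_0$ and the terminal law. We then add the same large mass to both marginals, along the rays which join $0$ to the terminal values. This mass need not move under the martingale coupling, but it serves as a relay for ordinary transport.

\begin{proof}[Proof of Proposition \ref{propmax}]
Suppose that $\Lambda=\Lambda_\rho(\R^d)<+\infty$ and let $q\in[1,+\infty]$. Let $(X,Y)$ be a martingale coupling and $(X',Y')$ an arbitrary coupling between $\mu$ and $\nu$, and let $c\in\R^d$. We apply \eqref{renorm} to the conditional law of $Y-c$ given $X$. Using next $s^\rho-t^\rho\le\rho s^r(s-t)$ for $s,t\ge0$, the triangle inequality and H\"older's inequality, we obtain
\begin{align*}
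\E|Y-X|^\rho&\le\E\big[N(Y'-c)^\rho-N(X'-c)^\rho\big]\le\rho\,\E\big[N(Y'-c)^rN(Y'-X')\big]\\
&\le\rho\Lambda\,\|Y'-X'\|_q\,\|Y'-c\|_p^r.
\end{align*}
Hence $\oC_{(\rho,q),d}\le\rho\Lambda$.

Let now $q>1$ and suppose that $\oC=\oC_{(\rho,q),d}$ is finite. Let $(Z_k)_{0\le k\le n}$ be a simple martingale with $Z_0=0$. Put $\eta=\Law(Z_n)$ and $\theta=\sum_{k=1}^{n-1}\Law(Z_k)$. The finite measure $\sum_{k=1}^n\Law(Z_{k-1},Z_k)$ is a martingale coupling between $\theta+\delta_0$ and $\theta+\eta$.

Let $\gamma=p/q$, with $\gamma=0$ if $q=+\infty$, so that $p-\gamma=r$. Fix $h,\epsilon>0$ and set $F(s)=\int_0^s(h+\xi)^{-\gamma}\,d\xi$. For each atom $z\ne0$ of $\eta$, let $J_z=\lceil F(|z|)/\epsilon\rceil$ and define $0=s^z_0<\dots<s^z_{J_z}=|z|$ by $F(s^z_j)=j\epsilon$ for $j<J_z$. Since $F(s^z_j)-F(s^z_{j-1})\le\epsilon$ and $F'$ is nonincreasing,
\begin{equation}\label{steps}
s^z_j-s^z_{j-1}\le\epsilon\,(h+s^z_j)^\gamma,\qquad1\le j\le J_z.
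\end{equation}
Write $z_j=s^z_jz/|z|$ and define
\[
\zeta=\sum_{z\ne0}\eta(\{z\})\sum_{j=1}^{J_z-1}\delta_{z_j},\qquad\mu=\theta+\zeta+\delta_0,\qquad\nu=\theta+\zeta+\eta.
\]
Leaving $\zeta$ in place, we see that $\mu\le_{cx}\nu$ and
\begin{equation}\label{lowcost}
\oM_\rho^\rho(\mu,\nu)\ge\sum_{k=1}^n\E|Z_k-Z_{k-1}|^\rho.
\end{equation}
Another coupling between $\mu$ and $\nu$ leaves $\theta+\eta(\{0\})\delta_0$ in place and moves the mass $\eta(\{z\})$ from $z_{j-1}$ to $z_j$, for all $z\neq0$ and $1\le j\le J_z$. With
\[
A_\epsilon=\sum_{z\ne0}\eta(\{z\})\sum_{j=1}^{J_z}(h+s^z_j)^p,\qquad B=\int|y|^p\,\theta(dy),
\]
we deduce from \eqref{steps} that $\W_q(\mu,\nu)\le\epsilon A_\epsilon^{1/q}$. Also $\sigma_p^p(\nu)\le A_\epsilon+B$, so that
\[
\W_q(\mu,\nu)\,\sigma_p^r(\nu)\le\epsilon(A_\epsilon+B).
\]
The constant $B$ does not depend on $\epsilon$, and $\epsilon A_\epsilon$ is a Riemann sum:
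\[
\lim_{\epsilon\to0}\epsilon A_\epsilon=\E\int_0^{F(|Z_n|)}\big(h+F^{-1}(t)\big)^p\,dt=\E\int_0^{|Z_n|}(h+s)^{r}\,ds.
\]
The last expression tends to $\E|Z_n|^\rho/\rho$ as $h\to0$. In view of \eqref{lowcost}, inequality \eqref{defLambda} holds with $\Lambda=\oC/\rho$.
\end{proof}

\subsection{From the maximal to the minimal cost}\label{secmin}

Br\"uckerhoff and Juillet \cite{BJ} made a particular martingale coupling on the line unique by slightly rotating its jumps in the plane, and this device was used again in \cite{JM22,JS}. The following variant applies to every martingale coupling: the additional coordinate records the starting point.

\begin{lemma}\label{lemlift}
Let $d\ge2$, let $H$ be a hyperplane of $\R^d$, and let $M\in\Pi^{\mathrm M}(\mu,\nu)$ with $\mu,\nu$ concentrated on $H$. For each $\epsilon>0$, there exist $\mu_\epsilon\le_{cx}\nu_\epsilon$ on $\R^d$ such that $\W_\infty(\mu,\mu_\epsilon)\le\epsilon$, $\W_\infty(\nu,\nu_\epsilon)\le\epsilon$, and $\Pi^{\mathrm M}(\mu_\epsilon,\nu_\epsilon)$ has a single element. The increment $y-x$ has the same law under this element as under $M$.
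\end{lemma}

\begin{proof}
Choose $e\notin H$ with $|e|=1$, and a Borel isomorphism $f:H\to[0,1]$. For $(X,Y)\sim M$, set
\[
X_\epsilon=X+\epsilon f(X)e,\qquad Y_\epsilon=Y+\epsilon f(X)e,
\]
and let $\mu_\epsilon,\nu_\epsilon$ be their laws. Then $\E[Y_\epsilon|X_\epsilon]=X_\epsilon$ and $Y_\epsilon-X_\epsilon=Y-X$, so only uniqueness has to be checked.

Let $L$ be the linear form which vanishes on $H$ and satisfies $L(e)=1$. Let $(X',Y')$ be any martingale coupling between $\mu_\epsilon$ and $\nu_\epsilon$. The variables $L(X')$ and $L(Y')$ are bounded and have the same law. Hence $\E[(L(Y')-L(X'))^2]=\E[L(Y')^2]-\E[L(X')^2]=0$. By the definition of $\mu_\epsilon$, we have $X'=\psi(L(X'))$ almost surely, where $\psi(t)=f^{-1}(t/\epsilon)+te$. Therefore $X'=\psi(L(Y'))$, and the law of $(X',Y')$ is determined by $\nu_\epsilon$.
\end{proof}

\begin{prop}\label{propmin}
Let $d\ge2$, $\rho>1$ and $q\in(1,+\infty]$. For every norm on $\R^d$,
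\[
3^{-\rho}\rho\Lambda_\rho(\R^d)\le\rho\sup_H\Lambda_\rho(H)\le C_{(\rho,q),d}\le\rho\Lambda_\rho(\R^d),
\]
where $H$ ranges over the hyperplanes of $\R^d$.
\end{prop}

\begin{proof}
The last inequality follows from Proposition \ref{propmax}. For the second one, suppose that $C_{(\rho,q),d}$ is finite. Take $\mu\le_{cx}\nu$ in $\mathcal P_{p\vee q}(H)$ and $M\in\Pi^{\mathrm M}(\mu,\nu)$. By Lemma \ref{lemlift},
\[
\int|x-y|^\rho\,M(dx,dy)=\M_\rho^\rho(\mu_\epsilon,\nu_\epsilon)\le C_{(\rho,q),d}\big(\W_q(\mu,\nu)+2\epsilon\big)\left(\int(|y-c|+\epsilon)^p\,\nu(dy)\right)^{1/q'}
\]
for all $c\in H$. Letting $\epsilon\to0$, we see that the maximal inequality holds on $H$ with the constant $C_{(\rho,q),d}$. Proposition \ref{propmax} applied to the normed space $H$ then gives $\rho\Lambda_\rho(H)\le C_{(\rho,q),d}$.

For the first inequality, choose a unit vector $e$ and a linear form $L$ of norm $1$ with $L(e)=1$. The projection $x\mapsto x-L(x)e$ onto $H=\ker L$ has norm at most $2$. Splitting a martingale accordingly and using Minkowski's inequality, we get
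\[
\Lambda_\rho(\R^d)^{1/\rho}\le2\Lambda_\rho(H)^{1/\rho}+\Lambda_\rho(\R)^{1/\rho}\le3\Lambda_\rho(H)^{1/\rho},
\]
where the last step holds because $H$ contains a line.
\end{proof}

\subsection{The Euclidean norm and the $L^m$-norms}\label{seceucl}

It remains to evaluate $\Lambda_\rho$. This is the object of the next lemma, proved in Section \ref{seclemmas}.

\begin{lemma}\label{lemkappa}
For $1<\rho<2$, $\Lambda_\rho(\R)=+\infty$. For $2\le m\le\rho$ and $d\ge1$, $\Lambda_\rho(\R^d)=\kappa_\rho$ when $\R^d$ is endowed with the $L^m$-norm.
\end{lemma}

\begin{prop}\label{propeucl}
Let $\rho\ge2$.
\begin{enumerate}[(i)]
\item Let $q\in(1,+\infty]$ and let $\R^d$ be endowed with the $L^m$-norm for some $m\in[2,\rho]$, for instance the Euclidean norm. Then
\[
\oC_{(\rho,q),d}=\rho\kappa_\rho\quad\text{for }d\ge1,\qquad C_{(\rho,q),d}=\rho\kappa_\rho\quad\text{for }d\ge2.
\]
For any other norm, these constants are at least $\rho\kappa_\rho$.
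\item For $q=1$ and the Euclidean norm, $C_{(\rho,1),d}=\oC_{(\rho,1),d}=2^{\rho-1}$ for all $d\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
Every nonzero subspace $E$ contains a line, so $\Lambda_\rho(E)\ge\Lambda_\rho(\R)=\kappa_\rho$. Assertion (i) then follows from Propositions \ref{propmax} and \ref{propmin} and Lemma \ref{lemkappa}.

For (ii), the support of $\mu$ lies in the closed convex hull of that of $\nu$. Hence $|x-y|\le2\sigma_\infty(\nu)$ almost surely under any martingale coupling. Since $\kappa_2=1$, Proposition \ref{propmax} gives
\[
\oM_\rho^\rho(\mu,\nu)\le(2\sigma_\infty(\nu))^{\rho-2}\,\oM_2^2(\mu,\nu)\le2^{\rho-1}\W_1(\mu,\nu)\,\sigma_\infty^{\rho-1}(\nu).
\]
The lower bound follows from Proposition \ref{prop1d} (iv), applied to measures concentrated on a line.
\end{proof}

\begin{rk}\label{rkkappa}
\begin{enumerate}[(i)]
\item Let $\rho>2$. The derivative of the ratio in \eqref{defkappa} has the sign of $(\rho-1)s+\rho-2-s^{\rho-1}$. This concave function is positive on $[0,1]$, so it has a unique positive root $s_\rho$, and $s_\rho>1$. We obtain
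\[
\kappa_\rho=\frac{(1+s_\rho)^{\rho-2}}{\rho-1}.
\]
The value of the ratio at $s=1$ is $2^{\rho-1}/\rho$, whence $\rho\kappa_\rho>2^{\rho-1}$. For example, $s_3=1+\sqrt2$ and $s_4=2$ give $3\kappa_3=3+3/\sqrt2$ and $4\kappa_4=12$.
\item The number $1/\kappa_\rho$ is the constant $\min_{0<\tau<1/2}\big((1-\tau)^\rho-\tau^\rho+\rho\tau^{\rho-1}\big)$ found by Frank and Seiringer \cite{FS} in the remainder of Hardy's inequality. For the Euclidean norm, the proof in \cite{JS} bounds $\oC_{(\rho,q),d}$ by $2\kappa\tilde\kappa$, where $\kappa$ and $\tilde\kappa$ are the best constants in two pointwise inequalities. They are not evaluated there, but one can check that $\kappa=\kappa_\rho$ and $\tilde\kappa=\rho/2$. Proposition \ref{propeucl} thus shows that this bound is sharp for $q>1$, even for the minimal cost when $d\ge2$.
\item The restriction $m\le\rho$ cannot be dropped. If $m>\rho$, the martingale which adds independent signs to the first $d-1$ coordinates, one at a time, gives $C_{\rho,d}\ge\rho(d-1)^{1-\rho/m}$ by Proposition \ref{propmin}.
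\end{enumerate}
\end{rk}

The next example provides explicit near-extremal measures for $q=\rho$. It will also be used in Subsection \ref{secsmall}.

\begin{Ex}\label{exPareto}
Let $\rho\ge1$, let $V$ be a bounded real random variable with mean $1$, and put $v=\|V\|_\infty\geq1$. For $\lambda>\rho$, let $X$ be symmetric and independent of $V$, with $\P(|X|>x)=x^{-\lambda}$ for $x\ge1$. Then $(X,VX)$ is a martingale coupling between symmetric laws $\mu_\lambda$ and $\nu_\lambda$. The number $n_\lambda=\|X\|_\rho=(\lambda/(\lambda-\rho))^{1/\rho}$ tends to $+\infty$ as $\lambda\to\rho+$.

For $y\ge v$, we have $\P(|VX|>y)=\E[|V|^\lambda]\,y^{-\lambda}$. For $u<v^{-\lambda}$, the quantiles of order $1-u$ of $|X|$ and $|VX|$ are therefore $u^{-1/\lambda}$ and $\|V\|_\lambda u^{-1/\lambda}$. For the other values of $u$, both lie in $[0,v^2]$. We couple the absolute values comonotonically and give them a common independent sign. This yields the last of the relations
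\begin{equation}\label{Pareto}
\|VX-X\|_\rho=\|V-1\|_\rho\,n_\lambda,\qquad\sigma_\rho(\nu_\lambda)=\|V\|_\rho\,n_\lambda,\qquad\W_\rho(\mu_\lambda,\nu_\lambda)\le(\|V\|_\lambda-1)\,n_\lambda+v^2,
\end{equation}
the second one being due to symmetry and convexity.

Let now $\rho\ge2$, and let $V$ equal $-s$ with probability $\epsilon$ and $(1+\epsilon s)/(1-\epsilon)$ otherwise. As $\epsilon\to0$,
\begin{equation}\label{Vs}
\E|V-1|^\rho\sim\epsilon(1+s)^\rho,\qquad\E|V|^\rho-1\sim\epsilon\,(s^\rho+\rho s+\rho-1).
\end{equation}
Letting $\lambda\to\rho+$ in \eqref{Pareto}, then $\epsilon\to0$, and optimising over $s\ge0$, we find again that $\oC_{\rho,1}\ge\rho\kappa_\rho$.
\end{Ex}

\subsection{A sharp substitute for $\rho<2$}\label{secsmall}

When $\rho<2$ and $d\ge2$, inequality \eqref{MWI} fails, and one may ask which power of $\W_\rho$ still controls $\M_\rho^\rho$. It is observed in \cite{JS} that $\oM_\rho\le\oM_2$ gives the power $\rho/2$ under stronger integrability assumptions. We show that moments of order $\rho$ suffice when $\rho>1$, and that this power is optimal. We use the martingale convexity inequality of Ricard and Xu \cite[Theorem 1]{RX}: for $1<\rho\le2$, any real random variable $U\in L^\rho$ and any $\sigma$-field $\mathcal G$,
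\begin{equation}\label{RX}
\|\E[U|\mathcal G]\|_\rho^2+(\rho-1)\,\|U-\E[U|\mathcal G]\|_\rho^2\le\|U\|_\rho^2.
\end{equation}

\begin{prop}\label{propsmall}
Let $\R^d$ be endowed with the Euclidean norm.
\begin{enumerate}[(i)]
\item For $1<\rho\le2$ and $\mu\le_{cx}\nu$ in $\mathcal P_\rho(\R^d)$,
\[
\M_\rho^2(\mu,\nu)\le\oM_\rho^2(\mu,\nu)\le\frac2{\rho-1}\,\W_\rho(\mu,\nu)\,\sigma_\rho(\nu).
\]
The constant is optimal for $\oM_\rho$ when $d\ge1$, and for $\M_\rho$ when $d\ge2$.
\item Let $d\ge2$. If $1<\rho\le2$ and $s\in(\rho/2,\rho]$, or if $\rho=1$ and $s\in(0,1]$, then
\[
\sup_{\substack{\mu,\nu\in\mathcal P_\rho(\R^d)\\\mu\le_{cx}\nu,\ \mu\ne\nu}}\frac{\M_\rho^\rho(\mu,\nu)}{\W_\rho^s(\mu,\nu)\,\sigma_\rho^{\rho-s}(\nu)}=+\infty.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $(X,Y)$ be a martingale coupling between $\mu$ and $\nu$, let $c\in\R^d$, and let $\xi$ be an independent standard Gaussian vector. For fixed $x$, the moment $\E|\langle x,\xi\rangle|^\rho$ is a constant multiple of $|x|^\rho$. Applying \eqref{RX} to $U=\langle Y-c,\xi\rangle$ and $\mathcal G=\sigma(X,\xi)$, we therefore get
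\[
(\rho-1)\|Y-X\|_\rho^2\le\|Y-c\|_\rho^2-\|X-c\|_\rho^2\le2\|Y-c\|_\rho\big(\|Y-c\|_\rho-\|X-c\|_\rho\big)\le2\|Y-c\|_\rho\,\W_\rho(\mu,\nu).
\]
Minimising over $c$ gives the inequality in (i).

For the lower bounds, take $V=1\pm\epsilon$ with equal probabilities in Example \ref{exPareto}, where $0<\epsilon<1$. For $s\in(0,\rho]$, \eqref{Pareto} yields
\[
\liminf_{\lambda\to\rho+}\frac{\oM_\rho^\rho(\mu_\lambda,\nu_\lambda)}{\W_\rho^s(\mu_\lambda,\nu_\lambda)\,\sigma_\rho^{\rho-s}(\nu_\lambda)}\ge\frac{\epsilon^\rho}{(\|V\|_\rho-1)^s\,\|V\|_\rho^{\rho-s}}.
\]
For $\rho=1$, we have $\|V\|_1=1$ and the right-hand side is $+\infty$. For $\rho>1$, we have $\|V\|_\rho-1\sim(\rho-1)\epsilon^2/2$ as $\epsilon\to0$. The right-hand side then tends to $(2/(\rho-1))^{\rho/2}$ if $s=\rho/2$, and to $+\infty$ if $s>\rho/2$. When $d\ge2$, we place these measures on a line, and Lemma \ref{lemlift} transfers the lower bounds from $\oM_\rho$ to $\M_\rho$ as in the proof of Proposition \ref{propmin}.
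\end{proof}

\section{Technical lemmas}\label{seclemmas}

We now prove Lemmas \ref{lemblock}, \ref{lemkey}, \ref{lemPisier} and \ref{lemkappa}.

\begin{proof}[Proof of Lemma \ref{lemblock}]
The atom $x$ contributes
\[
\frac1a\left(\frac{\ell-a}\ell\,a^\rho+\frac a\ell\,(\ell-a)^\rho\right)=\ell^rg(a/\ell)
\]
to the cost of $M_{uv}$. Symmetrically, the atom $x'$ contributes $\ell^rg(b/\ell)$.

For the second identity we may assume by reflection that $a\ge b$. The comonotone coupling sends $x$ to $y$ and $x'$ to $y'$. If $q=1$, then $\W_1(\mu_{uv},\nu_{uv})=2$ and $\sigma_\infty(\nu_{uv})=\ell/2$, as required. If $q>1$, then
\[
\W_q(\mu_{uv},\nu_{uv})=a^{1/q'}(1+t^{q-1})^{1/q},
\]
the last factor being $1$ for $q=+\infty$. Moreover,
\[
\sigma_p^p(\nu_{uv})=\min_{0\le c\le\ell}\left(\frac{c^p}a+\frac{(\ell-c)^p}b\right)=\frac{\ell^p}{a\,\Theta(t)}.
\]
Indeed, for $p\le1$ the function to be minimised is concave and its minimum is at $c=\ell$. For $p>1$, H\"older's inequality and its equality case give the minimum $\ell^p\big(a^{1/(p-1)}+b^{1/(p-1)}\big)^{1-p}$. We conclude since $r/p=1/q'$.
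\end{proof}

\begin{proof}[Proof of Lemma \ref{lemkey}]
Let $t=\beta/\alpha$ and $\tau=t^{q-1}$. Since $1<q\le1+r$ and $0<r<1$, the number $k=1-(1-r)q$ belongs to $[r^2,r)$. Hence $(1+\tau^{1/k})^k\le(1+\tau^{1/r})^r$, and \eqref{Phik} gives
\[
\Phi(t)^q\ge\chi(\tau),\qquad\text{where}\quad\chi(\tau)=\frac{1+\tau}{(1+\tau^{1/r})^r}.
\]
The function $\chi$ is nondecreasing on $[0,1]$, because
\[
\frac{\chi'(\tau)}{\chi(\tau)}=\frac{1-\tau^{1/r-1}}{(1+\tau)(1+\tau^{1/r})}\ge0.
\]
Since $q-1\le r$ and $\alpha\le1-\beta$, we have $1\ge\tau\ge t^r\ge(\beta/(1-\beta))^r$. Therefore
\[
\Phi(t)^q\ge\chi\left(\frac{\beta^r}{(1-\beta)^r}\right)=\beta^r+(1-\beta)^r=:S\in[1,2^{1-r}].
\]
As $q\le\rho$, it follows that $\Phi(t)\ge S^{1/\rho}$. For $s\in[1,2^{1-r}]$, the bounds $r/\rho\le1/2$ and $2^{-x}\ge1-x$ for $x\ge0$ give
\[
\frac{d}{ds}\big(2s^{1/\rho}\big)=\frac2\rho\,s^{-r/\rho}\ge\frac2\rho\,2^{-(1-r)/2}\ge\frac2\rho\left(1-\frac{1-r}2\right)=1.
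\]
Consequently $2(\Phi(t)-1)\ge2(S^{1/\rho}-1)\ge S-1\ge(1-\beta)S-1=g(\beta)-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemPisier}]
For $x\in\R^d$, let
\[
\phi(x)=\inf\left\{\Lambda\,\E|Z_n|^\rho-\sum_{k=1}^n\E|Z_k-Z_{k-1}|^\rho\right\},
\]
the infimum being taken over all $n$ and all simple martingales with $Z_0=x$. The constant martingale gives $\phi(x)\le\Lambda|x|^\rho$. If $\xi$ is a uniform random sign independent of $Z$, then \eqref{defLambda} applied to the martingale $(0,\xi Z_0,\dots,\xi Z_n)$ gives $\phi(x)\ge|x|^\rho$. Clearly $\phi(\lambda x)=|\lambda|^\rho\phi(x)$ for $\lambda\in\R$.

Let $Y$ take finitely many values. Consider the martingale which jumps from $\E Y$ to $Y$ and then follows, from each value $y$ of $Y$, an almost optimal martingale for $\phi(y)$. It shows that
\begin{equation}\label{splice}
\phi(\E Y)\le\E\phi(Y)-\E|Y-\E Y|^\rho.
\end{equation}
In particular $\phi$ is convex. Thus $N=\phi^{1/\rho}$ is the gauge of the symmetric convex body $\{\phi\le1\}$, hence a norm. Any $Y\in L^\rho$ is the limit in $L^\rho$ of its conditional expectations with respect to a sequence of finite $\sigma$-fields. So \eqref{splice} extends to $Y$, which is \eqref{renorm}.
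\end{proof}

\begin{proof}[Proof of Lemma \ref{lemkappa}]
Suppose that $\Lambda_\rho(\R)$ is finite. Every norm on $\R$ is a multiple of the absolute value, so Lemma \ref{lemPisier} yields
\[
\E|V-1|^\rho\le\Lambda_\rho(\R)\big(\E|V|^\rho-1\big)
\]
for every bounded $V$ with mean $1$. The choice $V=1\pm\epsilon$ gives $\epsilon^\rho=O(\epsilon^2)$, which forces $\rho\ge2$. The choice made in \eqref{Vs} gives $\Lambda_\rho(\R)\ge\kappa_\rho$. Hence $\Lambda_\rho(\R^d)\ge\kappa_\rho$ for every norm when $\rho\ge2$.

Let now $\rho\ge2$. Letting $s\to+\infty$ in \eqref{defkappa} shows that $\kappa_\rho\ge1$. We first check that for $x,y\in\R$,
\begin{equation}\label{Bregman}
|y-x|^\rho\le\kappa_\rho\big(|y|^\rho-|x|^\rho-\rho|x|^{\rho-2}x(y-x)\big).
\end{equation}
This is clear for $x=0$, and otherwise we may assume by homogeneity that $x=1$. For $y\le0$, \eqref{Bregman} is the definition of $\kappa_\rho$. For $y\ge0$, the bracket is the integral of $\rho(\rho-1)|y-t|\,t^{\rho-2}$ over the interval with endpoints $1$ and $y$. If $y\ge1$, we use $t\ge t-1$ to bound it from below by $(y-1)^\rho$. If $y\le1$, we use $t\ge t-y$ to bound it from below by $(\rho-1)(1-y)^\rho$. This proves \eqref{Bregman}.

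Taking expectations, we obtain for every real $Y$ defined on a finite probability space $\Omega$
\begin{equation}\label{onestep}
|\E Y|^\rho+\kappa_\rho^{-1}\,\E|Y-\E Y|^\rho\le\E|Y|^\rho.
\end{equation}
Applying this to $\langle Y,\xi\rangle$ and integrating over $\xi$ with respect to the standard Gaussian measure, we extend \eqref{onestep} to the Euclidean norm in every dimension. In particular, \eqref{onestep} holds on $\mathbb C^d$ for the $L^2$-norm. Summing its version on $\mathbb C$ over the coordinates, we also get it on $\mathbb C^d$ for the $L^\rho$-norm.

Inequality \eqref{onestep} for the $L^m$-norm says that the linear map $Y\mapsto\big(\E Y,\kappa_\rho^{-1/\rho}(Y-\E Y)\big)$ is a contraction from $L^\rho(\Omega;\ell^m_d)$ to $L^\rho(\{*\}\sqcup\Omega;\ell^m_d)$, where the extra point $*$ has mass $1$. By the Riesz--Thorin theorem for mixed norms \cite{BP}, a complex linear map which is a contraction between these spaces for $m=2$ and for $m=\rho$ is a contraction for all $m\in[2,\rho]$. So \eqref{onestep} holds for these $m$.

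Finally, we apply \eqref{onestep} conditionally to each step of a simple martingale with $Z_0=0$. This gives
\[
\E|Z_k-Z_{k-1}|^\rho\le\kappa_\rho\big(\E|Z_k|^\rho-\E|Z_{k-1}|^\rho\big),
\]
and summing over $k$ proves that $\Lambda_\rho(\R^d)\le\kappa_\rho$.
\end{proof}

\end{document}
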